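\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\title{Heavy sets of rotations by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A point of the circle is heavy for rotation by $\theta$ if every initial segment of its orbit spends at least half its time in $[0,1/2]$. Ralston proved that the Hausdorff dimension of the heavy set equals a constant $c\in(0,1)$ for almost every $\theta$, and takes each value in $[0,1]$ on a dense set of $\theta$. We give a short proof based on one operation: erasing every block $+-$ from the sign sequence of an orbit. The proof also gives the dimension for every irrational $\theta$, and the value $c=\frac{4}{\pi^2}\sum_{j\geq1}\log^2(1+1/j)$.
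\end{abstract}
\maketitle

\section{Introduction}
Let $f:\mathbb{R}\to\{+1,-1\}$ have period one, with $f=+1$ on $[0,1/2]$ and $f=-1$ on $(1/2,1)$. For irrational $\theta$ put
\[S_n(x)=f(x)+f(x+\theta)+\cdots+f(x+(n-1)\theta).\]
The \emph{heavy set} and the \emph{strictly heavy set} are
\begin{align*}
H_\theta&=\{x\in[0,1): S_n(x)\geq0 \text{ for all } n\geq1\},\\
H^*_\theta&=\{x\in[0,1): S_n(x)>0 \text{ for all } n\geq1\}.
\end{align*}
General results of Peres \cite{peres} and Hal\'asz \cite{halasz} make $H_\theta$ a nonempty null set, and Boshernitzan and Ralston \cite{br} determined when $0\in H^*_\theta$. Ralston found an almost sure positive lower bound for the Hausdorff dimension of $H_\theta$ in \cite{r0}. He then proved the following three theorems in \cite{r}, with $c$ given as a ratio of integrals against a measure that is not made explicit.

\begin{theorem}\label{thm:single}
If $\theta$ is irrational, then $H^*_\theta$ has exactly one element.
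\end{theorem}

\begin{theorem}\label{thm:ae}
For Lebesgue almost every $\theta$, the dimension $\dim_H H_\theta$ equals a constant $c\in(0,1)$, namely
\[c=\frac{4}{\pi^2}\sum_{j=1}^{\infty}\log^2\Bigl(1+\frac1j\Bigr)\approx0.396.\]
\end{theorem}

\begin{theorem}\label{thm:dense}
For each $d\in[0,1]$, the irrationals $\theta$ with $\dim_H H_\theta=d$ are dense.
\end{theorem}

The only earlier proof known to us is that of \cite{r}. It uses a three-case renormalization, whose return sums are worked out by substitutions in \cite{r1} and whose invariant measure is obtained in \cite{r2} from the theory of Markov maps. A further case analysis locates the heavy points outside the inducing interval, and the dimension is computed under a growth condition on the partial quotients.

We keep Ralston's plan: find scaled copies of one heavy set inside another, account for the leftover points by strict heaviness, and write the dimension as a ratio of ergodic sums. The simplification is Lemma \ref{lem:cancel}, which replaces both the substitutions and the case analysis. Where \cite{r} skips a balanced block at the start of an orbit, we erase the shortest such block along the whole orbit at once. The angle then changes by the even continued fraction map, which has an elementary invariant density. The resulting dimension formula, Proposition \ref{prop:dim}, needs no growth condition.

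Several ingredients are known. For $x=0$, O'Bryant, Reznick and Serbinowska \cite{ors} derive the same change of angle, up to sign, from Beatty's theorem. Dolgopyat and Sarig \cite{ds}, building on \cite{hhw}, use the even continued fraction of $2\theta-1$ to study the distribution of the sums $S_n$. The ergodic theory of this expansion goes back to Schweiger \cite{schweiger} (see also \cite{kl}), and Lemma \ref{lem:cantor} is a version of the formula of Feng, Wen and Wu \cite{fww} for homogeneous Cantor sets. We prove the facts we need about both. Beyond basic measure theory and continued fractions, we quote only the mass distribution principle and the ratio ergodic theorem.

\section{Renormalization by Cancellation}
Write $w(x,\theta)=(f(x+i\theta))_{i\geq0}$ for the \emph{sign sequence} of $x\in\mathbb{R}$. Since $f(1/2-x)=f(x)$,
\begin{equation}\label{eq:sym}
w(x,\theta)=w(x,\theta+1)=w(1/2-x,-\theta).
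\end{equation}
The sets $H_\theta$ and $H_\theta^*$ lie in $[0,1/2]$. By \eqref{eq:sym}, replacing $\theta$ with a number congruent to $\pm\theta$ modulo one at most reflects them in that interval.

\begin{lemma}\label{lem:cancel}
Let $0<\theta<1/2$, $\delta=1-2\theta$ and $x\in[0,1/2]$. Erasing all blocks $+-$ of $w(x,\theta)$, simultaneously and once, leaves $w(x/\delta,\theta/\delta)$. Moreover, $w(x,\theta)$ begins with $++$ if $x\leq\delta/2$, and with $+-$ otherwise.
\end{lemma}
\begin{proof}
Put $I=(-\delta/2,\delta/2]$ and $P=(\delta/2,1/2]$, and note that $\delta/2+\theta=1/2$. Starting from $y=x$, we read off $w(x,\theta)$ by two moves, each of which keeps $y$ in $I\cup P$.
\begin{itemize}
\item If $y\in I$, read the sign $f(y)$, which equals $f(y/\delta)$, and move to $y+\theta$.
\item If $y\in P$, then $1/2<y+\theta<1$. Read the two signs $+-$ and move to $y-\delta$, which is $y+2\theta$ modulo one.
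\end{itemize}
A plus read in $I$ is followed by another plus, since $0\leq y\leq\delta/2$ gives $0<y+\theta\leq1/2$. So the blocks $+-$ are exactly those read in $P$, and the last assertion holds.

The second move cannot be repeated forever, and it does not change $y$ modulo $\delta$. Hence the successive positions in $I$ are congruent modulo $\delta$ to $x,x+\theta,x+2\theta,\ldots$, and the signs read there are $f((x+i\theta)/\delta)$ for $i\geq0$.
\end{proof}

To iterate the lemma we use $\delta$ as the parameter. Let $\Omega=(0,1)\setminus\mathbb{Q}$. For $t\in\Omega$, let $2k(t)$ be the even integer nearest to $1/t$. The \emph{even continued fraction map} $G:\Omega\to\Omega$ is
\[G(t)=|1/t-2k(t)|.\]
Its inverse branches are the maps $t\mapsto1/(2k\pm t)$, $k\geq1$, each defined on all of $\Omega$. From $2k(t)-1<1/t<2k(t)+1$ we get
\begin{equation}\label{eq:kt}
1/3<t\,k(t)<1.
\end{equation}
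Given $\theta\in\Omega$, set
\[\delta_1=|1-2\theta|,\qquad \delta_{n+1}=G(\delta_n),\qquad k_n=k(\delta_n),\qquad \theta_n=(1-\delta_n)/2,\]
and write $\Delta_n=\delta_1\cdots\delta_n$ and $K_n=k_1\cdots k_n$. Then $\theta_1$ is $\theta$ or $1-\theta$. Since $1/\delta_n=2k_n\pm\delta_{n+1}$,
\begin{equation}\label{eq:next}
\theta_n/\delta_n\quad\text{equals}\quad k_n-\theta_{n+1}\quad\text{or}\quad k_n-1+\theta_{n+1}.
\end{equation}
Up to the symmetries \eqref{eq:sym}, one cancellation therefore takes $\theta_n$ to $\theta_{n+1}$.

The following properties of $G$ are classical. The proof of (c) is Knopp's argument for the Gauss map \cite{knopp}.

\begin{proposition}\label{prop:G}
\leavevmode
\begin{itemize}
\item[(a)] Every $G$-orbit visits $J=[0,1/2]$ infinitely often. In particular, $\Delta_n\to0$.
\item[(b)] $G$ preserves the $\sigma$-finite measure $d\mu=dt/(1-t^2)$.
\item[(c)] Let $A\subset\Omega$ satisfy $G^{-1}A=A$. Then $A$ is empty or dense. If $A$ is measurable, then $A$ or its complement is null.
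\end{itemize}
\end{proposition}
\begin{proof}
(a) While $t>1/2$, applying $G(t)=2-1/t$ lowers the positive number $1/(1-t)$ by one.

(b) Summing the density over the inverse branches gives two telescoping series:
\[\sum_{\pm}\sum_{k\geq1}\frac{1}{(2k\pm t)^2-1}=\frac{1}{2(1+t)}+\frac{1}{2(1-t)}=\frac1{1-t^2}.\]

(c) Each inverse branch $\psi$ of $G^n$ has $|\psi'(t)|=(q+rt)^{-2}$ for integers $q>n$ and $|r|<q$. Indeed, $(q,r)=(1,0)$ for $n=0$, and precomposing with $1/(2k\pm t)$ replaces $(q,r)$ by $(2kq+r,\pm q)$. Thus $4/(9q^2)\leq|\psi'|\leq4/q^2$ on $J$. By (a), every point of $\Omega$ lies in arbitrarily short intervals of the form $\psi(J)$, and $A$ is the union of the countably many sets $\psi(A\cap J)$.

So a nonempty $A$ meets every $\psi(J)$ and is dense. If $A$ has positive Lebesgue measure, then so does $A\cap J$, and $A$ fills at least a fixed positive proportion of every $\psi(J)$. Its complement is then null by the Lebesgue density theorem.
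\end{proof}

\section{Decomposition of Heavy Sets}

\begin{proposition}\label{prop:dec}
Let $\theta\in(0,1/2)$ be irrational, and put $\delta=1-2\theta$, $\eta=\theta/\delta$ and $k=\lceil\eta\rceil$. Then
\[H^*_\theta=\delta H^*_\eta,\qquad H_\theta=\delta(H^*_\eta+\eta)\ \cup\ \bigcup_{j=0}^{k-1}\delta(H_\eta+j).\]
\end{proposition}
\begin{proof}
A block $+-$ raises the running sum by one and then restores it. So erasing such blocks does not change whether a sequence is heavy. Nor does it change whether the sequence is strictly heavy, unless a block stands at the very beginning. For $x\in[0,1/2]$ that happens exactly when $x>\delta/2$, and then $S_2(x)=0$. Lemma \ref{lem:cancel} therefore gives the first identity, and also
\[\delta^{-1}H_\theta=(H_\eta+\mathbb{Z})\cap[0,\eta+1/2],\]
because $1/(2\delta)=\eta+1/2$.

The right side contains $H_\eta+j$ for $0\leq j<k$, and its other points lie in $[k,\eta+1/2]\subset[\eta,\eta+1/2]$. For $y\in[\eta,\eta+1/2]$, the sequence $w(y-\eta,\eta)$ is a plus followed by $w(y,\eta)$. Hence such a $y$ belongs to $H_\eta+\mathbb{Z}$ if and only if $y-\eta\in H^*_\eta$.
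\end{proof}

Iterating this decomposition will produce sets of the following kind.

\begin{lemma}\label{lem:cantor}
Fix $\theta\in\Omega$. Let $J=E_0\supset E_1\supset\cdots$, where $E_n$ consists of $K_n$ disjoint closed intervals of length $\Delta_n/2$, with $k_n$ of them in each interval of $E_{n-1}$. Then $E=\bigcap_nE_n$ has Hausdorff dimension
\[D=\liminf_{n\to\infty}\frac{\log K_n}{-\log\Delta_n}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:kt}, $0\leq D\leq1$. If $s>D$, then $K_n\Delta_n^s\leq1$ infinitely often, and the covers $E_n$ give $\dim_HE\leq s$.

Now let $0<s<D$, so that $K_n\geq\Delta_n^{-s}$ for large $n$. Let $\nu$ be the probability measure on $E$ giving mass $1/K_n$ to each interval of $E_n$. For an interval $U$ of small length $\ell>0$, choose $n$ with $\Delta_{n+1}<\ell\leq\Delta_n$. Then $U$ meets at most $2\ell/\Delta_{n+1}+2\leq4\ell/\Delta_{n+1}$ intervals of $E_{n+1}$. By \eqref{eq:kt},
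\[\nu(U)\leq\frac{4\ell}{K_{n+1}\Delta_{n+1}}\leq\frac{12\ell}{K_n\Delta_n}\leq12\ell\,\Delta_n^{s-1}\leq12\ell^s.\]
The mass distribution principle \cite[\S4.1]{falconer} says that such a bound for all short intervals implies $\dim_HE\geq s$.
\end{proof}

\section{Proof of Theorem \ref{thm:single}}
By Proposition \ref{prop:dec}, \eqref{eq:sym} and \eqref{eq:next}, the set $H^*_\theta$ is a copy of $H^*_{\theta_{n+1}}\subset J$ scaled by $\Delta_n$. As $\Delta_n\to0$, it has at most one point.

For existence, let $F_N(\theta)$ be the set of $x\in J$ with $S_1(x),\ldots,S_N(x)\geq1$. These sets are nested, and they are compact because $f$ is upper semicontinuous. So it suffices to show, by induction on $N$, that $F_N(\theta)\neq\emptyset$ for every irrational $\theta$. Clearly $F_1(\theta)=J$.

For the inductive step we may assume $0<\theta<1/2$, by \eqref{eq:sym}. Put $\delta=1-2\theta$ and take $y\in F_N(\theta/\delta)$. By Lemma \ref{lem:cancel}, $w(\delta y,\theta)$ begins with $++$. Suppose its sums first reach zero at a time $n\leq N+1$. Its first $n$ signs then end with a minus, so they contain a block $+-$ and do not cut one in half. Erasing their blocks leaves a nonempty initial segment of $w(y,\theta/\delta)$ with sum zero and length less than $N$. This contradicts the choice of $y$, so $\delta y\in F_{N+1}(\theta)$.\qed

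\section{Proof of Theorem \ref{thm:ae}}

\begin{proposition}\label{prop:dim}
For every $\theta\in\Omega$,
\begin{equation}\label{eq:dim}
\dim_HH_\theta=\liminf_{n\to\infty}\frac{\log k_1+\cdots+\log k_n}{-\log\delta_1-\cdots-\log\delta_n}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:sym} we may assume $\theta=\theta_1$. Proposition \ref{prop:dec}, \eqref{eq:next} and Theorem \ref{thm:single} show that $H_{\theta_n}$ is the union of one point and the sets $\sigma_{n,j}(H_{\theta_{n+1}})$, $0\leq j<k_n$. Here $\sigma_{n,j}$ is one of the two similarities from $J$ onto $\delta_n(J+j)$. These $k_n$ intervals are disjoint and lie in $J$, so the sets
\[E_n=\bigcup_{j_1,\ldots,j_n}\sigma_{1,j_1}\circ\cdots\circ\sigma_{n,j_n}(J)\]
satisfy the hypotheses of Lemma \ref{lem:cantor}.

By induction, $H_\theta\setminus E_n$ is finite, and each interval of $E_n$ contains a copy of the nonempty set $H_{\theta_{n+1}}$ lying in $H_\theta$. The first fact shows that $H_\theta\setminus E$ is countable. The second shows that $E\subset H_\theta$, since $H_\theta$ is closed by upper semicontinuity of $f$. Hence $\dim_HH_\theta=\dim_HE$.
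\end{proof}

We use Hopf's ratio ergodic theorem in the following form \cite[\S\S1.1, 2.2]{aaronson}. Suppose a map preserves a $\sigma$-finite measure and is ergodic, and that every orbit visits a fixed set of finite measure infinitely often (which makes the map conservative). If $u,v$ are integrable and $v>0$, then the ratio of the ergodic sums of $u$ and $v$ tends to $\int u/\int v$ almost everywhere.

By Proposition \ref{prop:G} this applies to $G$ and $\mu$. Take $u(t)=\log k(t)$ and $v(t)=-\log t$. Then $0\leq u<v$ by \eqref{eq:kt}, $u>0$ on $(0,1/3)$, and
\[\int v\,d\mu=-\sum_{j\geq0}\int_0^1t^{2j}\log t\,dt=\sum_{j\geq0}\frac1{(2j+1)^2}=\frac{\pi^2}{8}.\]
So for almost every $\delta_1$, and hence for almost every $\theta$, the ratio in \eqref{eq:dim} tends to
\[c=\frac{\int u\,d\mu}{\int v\,d\mu}\in(0,1).\]
To evaluate $c$, write $\log k=\sum_{1\leq j<k}\log(1+1/j)$. We have $k(t)>j$ exactly when $t<1/(2j+1)$, and this set has $\mu$-measure $\frac12\log(1+1/j)$. Therefore $\int u\,d\mu=\frac12\sum_{j\geq1}\log^2(1+1/j)$.\qed

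\section{Proof of Theorem \ref{thm:dense}}
The denominator in \eqref{eq:dim} tends to infinity, so the right side is unchanged when $\delta_1$ is replaced by $G(\delta_1)$. By Proposition \ref{prop:G}(c), any value it takes is taken on a dense set of $\delta_1$, and so on a dense set of $\theta=(1\pm\delta_1)/2$. It remains to attain each $d$ once.

Every sequence of positive integers $(k_n)$ occurs: let $\delta_n$ be the regular continued fraction $[2k_n,2k_{n+1},\ldots]$, so that $1/\delta_n=2k_n+\delta_{n+1}$. The ratio in \eqref{eq:dim} equals $a_n/(a_n+b_n)$, where
\[a_n=\frac1n\sum_{i=1}^n\log k_i,\qquad b_n=\frac1n\sum_{i=1}^n\log\frac1{k_i\delta_i}.\]
By \eqref{eq:kt}, each term of the second sum lies in $(0,\log3)$. The choice $k_n=n$ makes $a_n\to\infty$ and gives $d=1$.

For $d<1$, put $\lambda=\log(1+\sqrt2)$ and choose $\tau\geq0$ with $d=\tau/(\tau+\lambda)$. Let $k_{j^2}=\lceil e^{2\tau j}\rceil$, and let $k_n=1$ when $n$ is not a square. Then $a_n\to\tau$. For each $m$, all $i$ outside a set of density zero satisfy $k_i=\cdots=k_{i+m}=1$. For these $i$, the number $k_i\delta_i=\delta_i$ shares its first $m$ partial quotients with $[2,2,\ldots]=e^{-\lambda}$. As $m$ is arbitrary and the remaining terms are bounded, $b_n\to\lambda$. The dimension is therefore $\tau/(\tau+\lambda)=d$.\qed

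\section{Examples}
If $\delta_1$ is fixed by $G$, then \eqref{eq:dim} reads $\dim_HH_\theta=\log k_1/\log(1/\delta_1)$. The first two examples recover computations from \cite{r}.

\begin{example}
For $\theta=\sqrt2-1$ we have $\delta_1=3-2\sqrt2$ and $1/\delta_1=6-\delta_1$. The dimension is $\log3/\log(3+2\sqrt2)$.
\end{example}

\begin{example}
For $\theta=\sqrt2/2$ we have $\delta_1=\sqrt2-1$ and $1/\delta_1=2+\delta_1$. Every $k_n$ equals one, so $E$ is a point and $H_\theta$ is countable.
\end{example}

\begin{example}
For $\theta=(\sqrt5-1)/2$ we have $\delta_1=\sqrt5-2$ and $1/\delta_1=4+\delta_1$. The dimension is $\log2/\log(2+\sqrt5)\approx0.480$.
\end{example}

\end{document}
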